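\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{rk}{Remark}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}

\newcommand\g{\mathfrak g}
\newcommand\m{\mathfrak m}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\p{\partial}
\newcommand\e{\varepsilon}
\newcommand\vt{\vartheta}
\DeclareMathOperator\sym{sym}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\dist{dist}

\begin{document}

\title{Tanaka's inequality for distributions of low smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Tanaka algebra bounds the number of symmetries of a regular distribution of depth $\kappa$ as soon as the distribution is $C^{\kappa-1}$ or its derived flag is $C^{1+\e}$. For Lipschitz flags the bound fails in every depth $\kappa\ge2$.
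\end{abstract}

\maketitle

\section*{Introduction and main results}

Let $M$ be a connected smooth manifold. We call $\Delta\subset TM$ a \emph{regular distribution of depth $\kappa$} if it begins a flag of $C^1$ subbundles $\Delta=\Delta_1\subsetneq\dots\subsetneq\Delta_\kappa=TM$ with
$$
[\Delta_i,\Delta_j]\subset\Delta_{i+j},\qquad \Delta_{i+1}=\Delta_i+[\Delta,\Delta_i].
$$
One derivative of the flag is enough to define the graded nilpotent Lie algebra (GNLA) $\m_x$ and its Tanaka prolongation $\g_x$ at each $x\in M$. We denote by $\sym(\Delta)$ the space of locally Lipschitz vector fields $Z$ such that $[Z,X]\in\Delta$ almost everywhere for every $C^1$ section $X$ of $\Delta$.

In the $C^\infty$ category Tanaka \cite{T} bounded the number of symmetries by $\dim\g_x$ when $\m_x$ is constant, and Kruglikov \cite[Theorem 1, Remark 2]{K1} removed the constancy assumption. Our main result removes nearly all of the smoothness.

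\begin{theorem}\label{Thm1}
Let $\Delta$ be a regular distribution of depth $\kappa$ that satisfies one of the following conditions:
\begin{itemize}
\item[(a)] $\Delta$ is of class $C^{\kappa-1}$;
\item[(b)] in $C^1$ frames adapted to the flag, the structure constants of $\m_x$ are locally H\"older continuous in $x$.
\end{itemize}
Then $\dim\sym(\Delta)\le\sup_M\dim\g_x$. If all $\g_x$ are finite-dimensional, then a symmetry vanishing on a nonempty open set is zero, and
$$
\dim\sym(\Delta)\le\inf\nolimits_M\dim\g_x.
$$
\end{theorem}

The inequality has been extended to filtered structures \cite{K2} and to supergeometry \cite{KST}. See also \cite{HH} for prolongation with varying symbol and \cite{DZ} for finiteness results of another kind. These papers work with smooth or analytic structures. The proofs in \cite{K1,K2} differentiate the Lie equation until it closes, and the number of derivatives used grows with the top degree of $\g_x$, which is unbounded already for $\kappa=2$ (Remark \ref{rk3}). Non-smooth symmetries of the flat model were treated in \cite{A,L}. The metric geometry of $C^1$ flags was developed in \cite{KV,BV}, but we know of no earlier bound for their symmetries.

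\begin{rk}
Condition (a) is what one needs to form the brackets of length $\kappa$. If a $C^{\kappa-1}$ distribution has constant growth vector and depth $\kappa$, its flag is automatically $C^1$. Condition (b) holds for all flags of class $C^{1+\e}$, whatever the depth.
\end{rk}

For a Lipschitz flag $\m_x$ is still defined almost everywhere, but the theorem breaks down.

\begin{theorem}\label{Thm2}
There is a Lipschitz distribution of rank $4$ on $\R^7$ with $\dim\sym(\Delta)=\infty$ which, on an open set of full measure, is smooth and flat with $\g_x=\mathfrak{sp}(6,\R)$. In a global Lipschitz frame the structure constants of $\m_x$ take finitely many values. Similar Lipschitz flags, with a fixed finite-dimensional $\g_x$, exist in every depth $\kappa\ge2$.
\end{theorem}

\begin{rk}
In depth $2$ the answer is thus complete: the inequality holds for all $C^1$ distributions and fails for Lipschitz ones. In every depth the critical smoothness of the flag equals $1$. We do not settle the endpoint case of $C^1$ flags with $\kappa\ge3$ that satisfy neither (a) nor (b).
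\end{rk}

The known prolongations \cite{Y} give, for instance, the following bounds, both attained by the flat models.

\begin{cor}
A $C^2$ distribution of growth $(2,1,2)$ on a connected $5$-manifold has $\dim\sym(\Delta)\le14$. A $C^1$ distribution of rank $m\ge3$ with free two-step GNLA has $\dim\sym(\Delta)\le2m^2+m$.
\end{cor}

Since jets are not available, we obtain elements of $\g_x$ as limits of rescaled symmetries. The difficulty is to keep the limit from being zero. Under (a) this follows from estimates for the Lie equation. Under (b) the equation is too rough for these estimates, so we estimate the flows instead and count dimensions by the Borsuk--Ulam theorem. Proving estimates by rescaling and contradiction is a standard method, see \cite{S} and the stability theory of \cite{R}. The argument excluding small subgroups is modelled on the classical one for Lie groups.

\section{Tanaka theory for $C^1$ flags}\label{S1}

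The commutator induces a bracket on $\m_x=\oplus_{i>0}\g_{-i}$, where $\g_{-i}=(\Delta_i/\Delta_{i-1})_x$. It satisfies the Jacobi identity \cite{KV}. Indeed, let $X,Y,W$ be $C^1$ sections of $\Delta_a,\Delta_b,\Delta_c$, and let $\omega$ be a $C^1$ form annihilating $\Delta_{a+b+c-1}$. Then $d\omega$ vanishes identically on each pair of these fields, so the weak identity $dd\omega(X,Y,W)=0$ reduces to $\sum_{\rm cycl}d\omega([X,Y],W)=0$.

The Tanaka algebra $\g_x$ is the maximal graded Lie algebra with negative part $\m_x$ in which no nonzero element of degree $\ge0$ commutes with $\g_{-1}$.

Through Section \ref{S5} we fix a point $o$ with $\g=\g_o$ finite-dimensional, and work in a small coordinate neighborhood $U$ of $o$. Then $\kappa\ge2$, and no nonzero element of $\g_{-1}$ is central in $\m=\m_o$, or in $\m_x$ for $x\in U$. Consequently a symmetry tangent to $\Delta$ on an open subset of $U$ vanishes there.

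Let $n=\dim M$ and $m=\operatorname{rank}\Delta$. Choose a coordinate projection $\pi:U\to\R^m$ whose differential is bijective on $\Delta$, and call the vectors in $\ker d\pi$ \emph{vertical}. Take an adapted $C^1$ frame $X_1,\dots,X_n$ with weights $w_k$, so that $\Delta_j=\langle X_k:w_k\le j\rangle$. We arrange that $X_1,\dots,X_m$ project to the standard basis and that the other $X_k$ are vertical. Then
$$
[X_i,X_j]=\sum_{w_k\le w_i+w_j}c_{ij}^kX_k
$$
with continuous $c_{ij}^k$. Those with $w_k=w_i+w_j$ are the structure constants of $\m_x$, which we identify with $\R^n=\langle e_1,\dots,e_n\rangle$ as a vector space.

A Lipschitz curve $\gamma$ tangent to $\Delta$ is called \emph{horizontal}. It is determined by its initial point and its \emph{control} $(\pi\gamma)'$. Its length is by definition that of $\pi\gamma$. We write $d$ for the resulting distance in $U$ and $B(x,r)$ for its open balls.

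\begin{lem}\label{Lflow}
The flow of $Z\in\sym(\Delta)$ takes horizontal curves to horizontal curves. For curves in a compact subset of $U$ and small $t$ we have $|(e^{tZ}\gamma)'-\gamma'|\le C_Z|t||\gamma'|$.
\end{lem}

\begin{proof}
Write $\Delta=\ker\omega$ with a vector-valued $C^1$ form $\omega$. Then $L_Z\omega=b\,\omega$ with a bounded matrix $b$. Since $\omega$ and its derivatives are continuous and $DZ$ is bounded, the mollifications satisfy $L_{Z_\eta}\omega=b_\eta\omega+o(1)$ locally uniformly as $\eta\to0$. By Gronwall's inequality the curves $e^{tZ_\eta}\gamma$ obey the stated bound, and $\omega$ tends to zero on their velocities. These velocities converge weakly to that of $e^{tZ}\gamma$.
\end{proof}

\section{Rescaling of a distribution}\label{S2}

Let $N_x=\R^n$ be the group of $\m_x$ in exponential coordinates, with left-invariant frame $\hat X^x_k$, dilations $\delta_r\xi=(r^{w_k}\xi^k)$ and projection $\pi$ to $\g_{-1}=\R^m$. For $x=o$ we write $N$ and $\hat X_k$. The distance in $N$ is denoted by $\hat d$, and its unit ball about $0$ by $\hat B$. Put
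$$
\Phi_x(\xi)=\exp\Bigl(\sum\xi^kX_k\Bigr)x,\qquad \Phi_{x,r}=\Phi_x\circ\delta_r,\qquad Y_k=\Phi_{x,r}^*(r^{w_k}X_k).
$$
For $x$ near $o$ the maps $\Phi_x$ are $C^1$ charts on a common neighborhood of $0$, and $\pi\Phi_{x,r}(\xi)=\pi x+r\pi\xi$. The structure functions of the rescaled frame are $r^{w_i+w_j-w_k}c_{ij}^k$.

We say that $(x,r)$ is \emph{small} if it is close enough to $(o,0)$. In sequences $(x,r)\to(o,0)$ we omit the index. The next lemma is a form of the local approximation theorem \cite{KV,BV}.

\begin{lem}\label{Lres}
As $(x,r)\to(o,0)$, the following holds uniformly on bounded subsets of $\R^n$.

{\rm(i)} $Y_k\to\hat X_k$. Under (b), $Y_k=\hat X_k^x+O(r^{\kappa\alpha})$ for a fixed $\alpha>0$. Solutions of $\xi'=\sum a^k(t)Y_k$, with $a$ bounded in $L^1$, are approximated with the same accuracy by those of the model equations.

{\rm(ii)} $r^{-1}d(\Phi_{x,r}\xi,\Phi_{x,r}\zeta)$ tends to $\hat d(\xi,\zeta)$ and lies between $C^{-1}|\xi-\zeta|$ and $C|\xi-\zeta|^{1/\kappa}$.
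\end{lem}

\begin{proof}
(i) By the variational equation, the matrix of $d\Phi_{x,r}(\xi)$ in the rescaled frame is $J(1)$, where $J'=1-\ad_\xi J$ and $J(0)=0$. Here $\ad_\xi$ is formed with the rescaled structure functions at $\Phi_{x,r}(t\xi)$. These differ from the constants of $\m_x$ by $o(1)$, and under (b) by at most a constant times a positive power of $r$. The same equation with the constants of $\m_x$ gives the Maurer--Cartan form of $N_x$, which is unipotent. Inverting, we get the claim on $Y_k$. The claim on solutions is Gronwall's inequality.

(ii) The lower bound holds because the $Y_i$ are bounded. Let $\rho(x,y)$ be the infimum of those $r$ for which $y$ is reached from $x$ in unit time by $\gamma'=\sum a^kX_k$ with $|a^k|\le r^{w_k}$. A straight segment shows that
$$
\rho(\Phi_{x,r}\xi,\Phi_{x,r}\zeta)\le Cr|\xi-\zeta|^{1/\kappa}.
$$
If $\rho(x,y)<r$ with $(x,r)$ small, then $y=\Phi_{x,r}(\xi)$ with $|\xi|\le C$, by (i). Using the control of a shortest path from $0$ to $\xi$ in $N$, we reach a point $x_1$ with $d(x,x_1)\le Cr$ and $\rho(x_1,y)<r/2$. Iteration gives $d\le C\rho$, which is the upper bound. For the convergence, transfer the controls of nearly shortest paths from $M$ to $N$ and back. The endpoints are missed by $o(1)$, and the upper bound closes the gaps.
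\end{proof}

Thus $d$ defines the usual topology, nearby points are joined by shortest paths, and $\pi$ maps a small ball onto the Euclidean ball of the same radius.

\begin{lem}\label{Lsm}
Under (a) the $\Phi_x$ can be replaced by $C^\infty$ charts, depending continuously on $x$ and with the same formula for $\pi\Phi_{x,r}$, such that $Y_k\to\hat X_k$ locally uniformly, Lemma \ref{Lres}(ii) holds, and $Y_i\to\hat X_i$ in $C^{\kappa-1}_{\rm loc}$ for $i\le m$.
\end{lem}

\begin{proof}
We may assume that each $X_k$ coincides at $o$ with a bracket $X_{I_k}$ of length $w_k$ in $X_1,\dots,X_m$. Let $X^x_k$ be the same bracket of the Taylor polynomials of order $\kappa-1$ of $X_1,\dots,X_m$ at $x$, and put $\Phi_x(\xi)=\exp(\sum\xi^kX_k^x)x$.

Such canonical coordinates are privileged \cite[Ch.~2]{J}: for $i\le m$ the $k$-th component of $X_i^x$ has no Taylor terms of weighted degree less than $w_k-1$. The difference $X_i-X_i^x$ has zero $(\kappa-1)$-jet at $x$, so after rescaling it tends to $0$ in $C^{\kappa-1}_{\rm loc}$. Hence the $Y_i$ converge in $C^{\kappa-1}_{\rm loc}$ to homogeneous polynomial fields $\tilde X_i$.

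Their brackets of length $\le\kappa$ converge uniformly, and linear relations among them pass to the limit. So the $\tilde X_i$ generate a copy of $\m$, and $Y_k\to\tilde X_{I_k}$. The identity $\sum\xi^k\tilde X_{I_k}(\xi)=\xi$, inherited from the $X^x_k$, shows that $\tilde X_{I_k}=\hat X_k$. The proof of Lemma \ref{Lres}(ii) used only this convergence.
\end{proof}

Call a pair $(y,s)$ \emph{admissible} for $B(x,r)$ if $d(x,y)+s\le r$. Moving $y$ towards $x$ along a shortest path, we see that for admissible $(y,s)$ and $s\le s'\le r$
\begin{equation}\label{adm}
\text{there is an admissible pair $(y',s')$ with $d(y,y')\le s'-s$.}
\end{equation}

\section{Lie equation of the standard model}\label{S3}

A field $\sum f^k\hat X_k$ on $N$, viewed as a function $f$ with values in $\m$, preserves $\langle\hat X_1,\dots,\hat X_m\rangle$ if and only if
$$
Lf:=\bigl(\hat X_if+[e_i,f]\ \bmod\g_{-1}\bigr)_{i\le m}=0.
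$$
Give the monomial field $\xi^\beta\p_k$ the weight $\sum\beta_lw_l-w_k$. The polynomial solutions of weight $j$ form the component $\g_j$ of $\g$ \cite{T,Y}. We identify $\g$ with this space of fields. The next lemma contains the smoothness of weak solutions, proved by mollification in \cite{A,L}.

\begin{lem}\label{Lmod}
If $R$ is a homogeneous left-invariant operator of sufficiently large degree $q$, then $Rf^k=\sum Q^i_l(Lf)_i^l$ for all $f$, with $Q_l^i$ left-invariant and homogeneous of degree $q-1+w_l-w_k$.

Hence if $f$ is a generalized function on a domain and $Lf$ is a polynomial, then $f$ is a polynomial, of degree bounded in terms of $\m$ and the degree of $Lf$. If $Lf=0$, then $f\in\g$.
\end{lem}

\begin{proof}
The operators $f\mapsto\sum R_kf^k$ form a graded module over the enveloping algebra of $\m$, with $\deg(Rf^k)=\deg R-w_k$. Evaluation at $0$ pairs its part of degree $j$ perfectly with the polynomial fields of weight $j$. The submodule generated by the components of $L$ has annihilator $\g_j$ in degree $j$. It is therefore the whole module in high degrees. The remaining claims hold because a generalized function killed by all left-invariant operators of high degree is a polynomial of bounded degree.
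\end{proof}

We also need an integral form of the equation. Stieltjes integrals with a merely continuous integrator are understood by parts.

\begin{lem}\label{Lint}
Let $\psi:\Omega\to\m$ and $u:\Omega\to\g_{-1}$ be continuous on a domain $\Omega\subset N$. Suppose that
$$
\psi(\gamma(1))-\psi(\gamma(0))=\int_0^1\Ad_\gamma d(u\circ\gamma)
$$
for all horizontal curves $\gamma$ in $\Omega$. Then $f(\xi)=\Ad_\xi^{-1}\psi(\xi)$ belongs to $\g$, and $\pi f-u$ is constant.
\end{lem}

\begin{proof}
Along an integral curve of $\hat X_i$ the function $\Ad_\gamma(f-u)$ has derivative $-\Ad_\gamma[e_i,u]$. Thus $\hat X_i(f-u)+[e_i,f]=0$. Take this modulo $\g_{-1}$ for the first claim, and apply $\pi$ for the second.
\end{proof}

Finally, let $\gamma_0,\gamma_1$ be horizontal curves in a bounded part of $N_x$. Put $h=\gamma_1\gamma_0^{-1}$ and $\eta=\pi\gamma_1-\pi\gamma_0$. Then $h^{-1}h'=\Ad_{\gamma_0}\eta'$, so in exponential coordinates
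\begin{equation}\label{var}
h(t)-h(0)=\int_0^t\Ad_{\gamma_0}d\eta+O\bigl(\operatorname{length}(\eta)\cdot\sup|h|\bigr).
\end{equation}

\section{Blow-up of symmetries}\label{S4}

In this section we assume (a) and use the charts of Lemma \ref{Lsm}. For $Z=\sum f^kX_k$ put
$$
Z^\perp=\sum_{k>m}f^kX_k,\qquad |Z|_r=\sum_{k>m}r^{-w_k}|f^k|,
$$
and use the same notation for the frames $Y_k$ and $\hat X_k$. Then $|\Phi_{x,r}^*Z|_1=|Z|_r\circ\Phi_{x,r}$. For $W=\sum_{j\le m}v^jY_j+W^\perp$ and $i\le m$ we have
\begin{equation}\label{vert}
[Y_i,W]^\perp=\sum\nolimits_jv^j[Y_i,Y_j]+[Y_i,W^\perp].
\end{equation}
Let $p=2$ if $\kappa=2$, and $p=\infty$ if $\kappa\ge3$.

\begin{prop}\label{Pcomp}
Let $(x,r)\to(o,0)$, let $Z$ be a sequence of symmetries, and put $W=\Phi_{x,r}^*Z$. If $W^\perp$ is bounded in $L^p_{\rm loc}(\hat B)$, then a subsequence converges in $L^p_{\rm loc}(\hat B)$ to $P^\perp$ for some $P\in\g$.
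\end{prop}

\begin{proof}[Proof for $\kappa=2$]
Let $z$ be the coordinates of weight $2$, and write $W^\perp=g\cdot\p_z$ and $Yg=(Y_ig)_{i\le m}$. Let $\Pi$ be the orthogonal projector with kernel $\{([e_i,v])_{i\le m}:v\in\g_{-1}\}$. The left side of (\ref{vert}) is zero, $Y_i\to\hat X_i$ in $C^1$, and $v\mapsto([e_i,v])_i$ is injective. Hence
$$
|v|\le C(|Yg|+|g|),\qquad |\Pi Yg|\le o(1)(|Yg|+|g|).
$$
Let $\chi$ be a cut-off function in $\hat B$. Apply Theorem \ref{TKorn} of the Appendix to $\chi g$, cutting off $Y_i-\hat X_i$ outside $\hat B$. It shows that $Y(\chi g)$ is bounded in $L^2$ and that $\chi g$ is bounded in $H^{1/2}$ with respect to $z$.

The mollifications of $\chi g$ in $z$ therefore approximate it in $L^2$, uniformly along the sequence. For a fixed mollifier they are bounded in $H^1$, because $Y_i-\p_i$ is vertical and bounded in $C^1$. So along a subsequence $g$ converges in $L^2_{\rm loc}$ and $v$ converges weakly. The limit solves $Lf=0$, and Lemma \ref{Lmod} applies.
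\end{proof}

For $\kappa\ge3$ we need two lemmas. Let $\mathcal P$ be the finite-dimensional space spanned by the monomial fields of weight $\le-2$, with a fixed norm. These fields are vertical. For $P\in\mathcal P$ put $P_y=(\Phi_y)_*P$. Let $f^{(2)}$ denote the components $f^k$ of $Z$ with $w_k=2$.

\begin{lem}\label{Llim}
Let $\kappa\ge3$ and $(y,s)\to(o,0)$. Take sequences $Z\in\sym(\Delta)$ and $P\in\mathcal P$ with $s|P|\to0$, and put $W=s^2\Phi_{y,s}^*(Z-P_y)$. Suppose that on compact subsets of $\hat B$ the $W^\perp$ are bounded and the $f^{(2)}\circ\Phi_{y,s}$ are equicontinuous. Then a subsequence of $W^\perp$ converges locally uniformly to $\hat W^\perp$, where $\hat W$ is a polynomial field of degree bounded in terms of $\m$. If $P=0$, then $\hat W\in\g$.
\end{lem}

\begin{proof}
We have $[Y_i,W]^\perp=-s^3\Phi_{y,s}^*[X_i,P_y]$. In the chart $\Phi_y$ the coordinates of $[X_i,P_y]$ have $C^{\kappa-2}$ norm $O(|P|)$. The rescaling composes the $k$-th one with $\delta_s$ and multiplies it by $s^{3-w_k}$. By Taylor's formula
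\begin{equation}\label{inh}
[Y_i,W]^\perp=Q_i+O(s|P|),
\end{equation}
where $Q_i$ is a polynomial field of ordinary degree $\le\kappa-3$ whose coordinates of weight $\le2$ are zero.

Consider the coordinates of weight $2$ in (\ref{vert}) and (\ref{inh}). The matrix acting on $v$ converges in $C^1$ to the injective map $v\mapsto([e_i,v])_i$. Also $[Y_i,W^\perp]$ is locally bounded in the dual of $C^1_c$. Solving for $v$, we see that $v$ is bounded in the same sense. Then so is $Q_i$, and hence its coefficients are bounded.

Write $W=\sum g^kY_k$. For $w_k\ge3$ the $Y_k$-component of (\ref{inh}) expresses $Y_ig^k$ through bounded terms, as it involves no $g^j$ with $j\le m$. By mollification these $g^k$ are locally uniformly Lipschitz for the rescaled distance, hence equicontinuous. For $w_k=2$ the function $g^k$ differs from $f^k\circ\Phi_{y,s}$ by a function with gradient $O(s|P|)$.

So along a subsequence $W^\perp$ and $Q_i$ converge locally uniformly, and then $v$ converges in the dual of $C^1_c$. Pass to the limit in (\ref{vert}) and (\ref{inh}), and use Lemma \ref{Lmod}.
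\end{proof}

Let $S(y,s)$ be the H\"older seminorm of exponent $1/2$ of $f^{(2)}$ on $B(y,s)$ with respect to $d$, and put
$$
E(y,s)=\min_{P\in\mathcal P}\Bigl(s^2\sup_{B(y,s)}|Z-P_y|_s+s^{3/4}|P|\Bigr).
$$

\begin{lem}\label{Ldec}
Let $\kappa\ge3$. There is $\vt\in(0,1)$ with the following property. Given $\eta>0$, for all sufficiently small $(y,s)$ and all symmetries $Z$
$$
E(y,\vt s)\le\tfrac12\vt^{1/2}E(y,s)+\eta s^{1/2}S(y,s).
$$
\end{lem}

\begin{proof}
Suppose this fails along a sequence $(y,s)\to(o,0)$. Since $E(y,\vt s)\le\vt^{2-\kappa}E(y,s)$, we can normalize $E(y,s)=1$, and then $s^{1/2}S(y,s)$ is bounded. A minimizing $P$ has $|P|\le s^{-3/4}$. Thus Lemma \ref{Llim} gives a polynomial field $\hat W$ with $|\hat W|_1\le1$ on $\hat B$.

Let $P'$ be the part of $\hat W^\perp$ of weight $\le-2$. The rest has weight $\ge-1$, so $\vt^2|\hat W-P'|_\vt\le C_0\vt$ on the ball of radius $\vt$, where $C_0$ depends only on $\m$. The fields $P''=s^{-2}(\delta_s)_*P'$ are bounded in $\mathcal P$. Using $P+P''$ as a competitor, we get
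$$
E(y,\vt s)\le C_0\vt+\vt^{3/4}+o(1).
$$
This is a contradiction if $\vt$ is chosen with $C_0\vt+\vt^{3/4}<\frac12\vt^{1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pcomp} for $\kappa\ge3$]
The oscillation of $f^{(2)}$ on $B(y,s)$ is at most $CE(y,s)$, and $E(y,\rho)\le\rho^2\sup_{B(y,\rho)}|Z|_\rho$. Iterating Lemma \ref{Ldec}, we get for $y'\in B(y,\rho)$
\begin{equation}\label{hol}
|f^{(2)}(y')-f^{(2)}(y)|\le C\,d(y,y')^{1/2}\Bigl(\rho^{3/2}\sup_{B(y,\rho)}|Z|_\rho+\eta S(y,\rho)\Bigr),
\end{equation}
with $C$ independent of $\eta$. For small $(x,r)$ put
$$
H=\sup_{B(x,r)}|Z|_r,\qquad \Sigma=\sup\{\rho^\kappa S(y,\rho):d(x,y)+2\rho\le r\}.
$$
The number $\Sigma$ is finite because $Z$ is Lipschitz. Take two points in one of these balls $B(y,\rho)$. If they are closer than $\rho/2$, apply (\ref{hol}) at one of them with radius $\rho/2$. Otherwise use $|f^{(2)}|\le\rho^2|Z|_\rho$. As $|Z|_\rho\le(r/\rho)^\kappa|Z|_r$, this yields
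$$
\Sigma\le Cr^{\kappa+3/2}H+C\eta\Sigma.
$$
Fixing $\eta$ small, we obtain $S(x,r/2)\le Cr^{3/2}H$. Applied to interior balls of radius comparable to $r$, this shows that the functions $r^{-2}f^{(2)}\circ\Phi_{x,r}$ are locally equicontinuous in $\hat B$. Now use Lemma \ref{Llim} for $r^{-2}Z$ with $P=0$.
\end{proof}

\begin{prop}\label{Pnz}
Let $(x,r)\to(o,0)$, and let $Z$ be a sequence of symmetries, not identically zero on $B(x,r)$. After multiplication by constants, a subsequence of $(\Phi_{x,r}^*Z)^\perp$ converges in $L^p_{\rm loc}(\hat B)$ to $P^\perp$ with $0\ne P\in\g$.
\end{prop}

\begin{proof}
Let $\|Z\|_{y,s}$ be the $L^p$ norm of $|Z|_s$ on $B(y,s/2)$ for the normalized Lebesgue measure. The supremum of $s^{\kappa+1}\|Z\|_{y,s}$ over admissible pairs is finite and positive. Choose $(y,s)$ realizing at least half of it, and normalize $\|Z\|_{y,s}=1$.

Suppose that $s/r$ is bounded below along a subsequence. Then Proposition \ref{Pcomp} applies. The limit is nonzero, because the rescaled balls $B(y,s/2)$ stay in a compact subset of $\hat B$ and do not shrink.

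Suppose that $s/r\to0$, and fix $R>1$. By (\ref{adm}) there is an admissible pair $(y',Rs)$ with $d(y,y')\le(R-1)s$. The previous case applies to the ball $B(y',Rs)$ and gives a limit $P\in\g$. Let $\mu=\sup_{\hat B}|P|_1$. From $\|Z\|_{y,s}=1$ we get $1\le R^\kappa\mu$. From $\|Z\|_{y',Rs}\le2R^{-\kappa-1}$ and the equivalence of norms on $\g$ we get $\mu\le CR^{-\kappa-1}$, with $C$ independent of $R$. For $R>C$ this is impossible.
\end{proof}

\section{Blow-up of flows}\label{S5}

Now we assume (b) and use the charts and the exponent $\alpha$ of Lemma \ref{Lres}. Consider maps $\phi:B(x,r)\to U$ that take horizontal curves to horizontal curves. Put $v=\pi\phi-\pi$. Let $\ell=\ell(\phi)$ be the least constant such that $|(v\circ\gamma)'|\le\ell|(\pi\gamma)'|$ for all horizontal $\gamma$ in $B(x,r)$. For admissible pairs define
$$
\beta(y,s)=s^{-1}\min_a\sup_{B(y,s/2)}|v-a\circ\pi|,\qquad b(s)=\sup\{\beta(y,t):t\le s\},
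$$
where $a$ runs over the affine maps $\R^m\to\R^m$. Let $A(y,s)$ be the linear part of a minimizer. Then $\beta\le\ell/2$ and $|A|\le2\ell$. If $s\le s'$ and $B(y,s/2)\cap B(y',s'/2)$ contains a ball of radius $cs'$, then
\begin{equation}\label{chain}
|A(y,s)-A(y',s')|\le C_c\,b(s').
\end{equation}

\begin{lem}\label{Lflat}
There are $\vt\in(0,1)$ and $\e_1,C>0$ such that, whenever $d(o,x)$, $d(o,\phi(x))$, $r$ and $\ell$ are at most $\e_1$,
$$
b(\vt s)\le\tfrac12b(s)+Cs^\alpha\qquad(s\le r).
$$
\end{lem}

\begin{proof}
The number $\vt$ is fixed at the end. If the claim fails, there is a sequence of maps with $x,\phi(x)\to o$ and $r,\ell\to0$, and of admissible pairs $(y,\vt s)$ with $s\le r$, such that $b=b(s)$ satisfies
$$
\beta(y,\vt s)>b/2,\qquad s^\alpha=o(b).
$$
By (\ref{adm}) choose an admissible pair $(y',s)$ with $d(y,y')\le(1-\vt)s$. Let $a$ be its minimizer and $A=A(y',s)$. Put
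$$
u=(v-a\pi)\circ\Phi_{y',s}/(sb).
$$

\emph{Compactness.} We have $|u|\le1$ on the rescaled ball of radius $1/2$. Let $d(y',y'')\le(1-c)s$ and $t\le cs$. Apply (\ref{chain}) to pairs of radius $cs$ along a shortest path from $y'$ to $y''$, and then to dyadic radii at $y''$. This gives $|A(y'',t)-A|\le C_cb\,(1+\log(s/t))$. Hence the oscillation of $v-a\pi$ on $B(y'',t/2)$ is at most $C_cb\,t(1+\log(s/t))$. So a subsequence of $u$ converges locally uniformly on $\hat B$ to a continuous function $\hat u$.

\emph{The limit equation.} Let $\hat B'\subset N$ be the ball of radius $1-c$ about $0$. Take $g\in N$ with $\hat d(0,g)<c/2$, and a horizontal loop $\hat\gamma$ in $\hat B'$ based at $0$. In the chart $\Phi_{y',s}$ follow the control of $\hat\gamma$ from $0$, and close the resulting curve by a horizontal arc of length $o(1)$. Let $\sigma$ be the projection of this loop, and let $\gamma^g$ be the curve with control $\sigma'$ starting at $g$. Then $\gamma^g\to g\hat\gamma$ uniformly, where $\hat\gamma$ is kept constant during the added arc.

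Since $\gamma^0$ is closed, Lemma \ref{Lres}(i) shows that the lift of $\sigma$ to $N_{y'}$ closes up to an error $O(s^{\kappa\alpha})$. By left invariance this holds from any bounded starting point, and so it holds for $\gamma^g$. By Lemma \ref{Lres}(ii) the ends of $\Phi_{y',s}\gamma^g$ are at distance $O(s^{1+\alpha})$. The same is true of its image under $\phi$.

Read this image in the chart $\Phi_{z,s}$, where $z=\phi(y')$. Its control is $(\tau+\eta^g)'$, with
$$
\tau=(1+A)\sigma,\qquad \eta^g=b\,\bigl(u\circ\gamma^g-u(g)\bigr).
$$
Here $\sup|\eta^g|=O(b)$ and $\operatorname{length}(\eta^g)=O(\ell)=o(1)$. Let $\gamma_0$ and $\gamma_1^g$ be the lifts of $\tau$ and $\tau+\eta^g$ to $N_z$ starting at $0$. By Lemma \ref{Lres} the curve $\gamma_1^g$ ends at a point $O(s^\alpha)=o(b)$. As $\gamma_0$ does not depend on $g$, the end values of $h^g=\gamma_1^g\gamma_0^{-1}$ and of $h^0$ differ by $o(b)$.

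On the other hand, the integral in (\ref{var}) is $O(b)$ by integration by parts. Hence $\sup|h^g|=O(b)$, and $h^g$ ends at $\int\Ad_{\gamma_0}d\eta^g+o(b)$. Subtract the expression for $g=0$, divide by $b$, and use that $\gamma_0\to\hat\gamma$ in $W^{1,1}$. We obtain
$$
\oint\Ad_{\hat\gamma}d(\hat u^g\circ\hat\gamma)=0,\qquad\text{where }\hat u^g(\xi)=\hat u(g\xi)-\hat u(\xi).
$$
So integration along horizontal paths from $0$ defines a continuous function $\psi$ on $\hat B'$ as in Lemma \ref{Lint}. Thus $\hat u^g$ is a polynomial on $\hat B'$, of degree bounded in terms of $\m$.

\emph{Conclusion.} If $R$ is a left-invariant operator of high degree, then $R\hat u$ is locally invariant under small left translations, hence constant. So $\hat u$ is a polynomial of bounded degree, and $|\hat u|\le1$ on the ball of radius $1/2$. By Taylor's formula, on any ball of radius $\vt/2$ in $\hat B$ it is within $C_0\vt^2$ of an affine function of $\pi\xi$, where $C_0$ depends only on $\m$. Therefore $\beta(y,\vt s)\le(C_0\vt+o(1))b$. This is a contradiction if $C_0\vt<1/2$.
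\end{proof}

The next estimate is valid up to the boundary of the ball, with no boundary condition.

\begin{prop}\label{Pest}
There are $\lambda<1$ and $C$ such that, under the hypotheses of Lemma \ref{Lflat},
$$
\ell(\phi)\le C\Bigl(r^{-1}\sup_{B(x,\lambda r)}|v|+r^\alpha\Bigr).
$$
\end{prop}

\begin{proof}
Iteration of Lemma \ref{Lflat} gives $b(s)\le C(s/r)^\mu(\ell+r^\alpha)$ for some $\mu>0$. Fix $t\in(0,1)$. Since $b(s)\to0$ as $s\to0$, the number $\ell$ is at most the supremum of $|A(y,s)|$ over admissible pairs with $s\le tr$.

By (\ref{adm}) such a pair is joined to an admissible pair $(y',tr)$ by a chain with radii $s_{j+1}=\min(\frac54s_j,tr)$. The ball $B(y_j,s_j/4)$ lies in $B(y_{j+1},s_{j+1}/2)$, so (\ref{chain}) applies at each step. Summing,
$$
\ell\le Ct^\mu(\ell+r^\alpha)+C(tr)^{-1}\sup_{B(x,(1-t/2)r)}|v|.
$$
It remains to choose $t$ with $Ct^\mu\le1/2$.
\end{proof}

On the rescaled ball define the displacement $F_\phi=\Phi_{x,r}^{-1}\phi\,\Phi_{x,r}-\mathrm{id}$, and put
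$$
|\phi|=\sup|F_\phi|,\qquad \|\phi\|=\|\phi\|_{x,r}=|\phi|+\ell(\phi).
$$
Both are set to $\infty$ if $\phi$ is not defined on the whole ball or leaves the chart. By Lemma \ref{Lflow}, for a symmetry $Z$ the function $t\mapsto\|e^{tZ}\|$ starts at $0$ and is continuous until it reaches $1$.

\begin{prop}\label{Plin}
Let $(x,r)\to(o,0)$, $\e\to0$, $r^\alpha=o(\e)$ and $\|\phi\|=O(\e)$. Then a subsequence of $F_\phi/\e$ converges locally uniformly on $\hat B$ to some $P\in\g$. If $P=0$, then $\|\phi\|=o(\e)$ along this subsequence.
\end{prop}

\begin{proof}
Put $h(\xi)=(\xi+F_\phi(\xi))\,\xi^{-1}$, with the product taken in $N_x$. Then $|h|$ is comparable to $|F_\phi|$, and $\pi h=r^{-1}v\circ\Phi_{x,r}$. Let $\gamma$ be a horizontal curve of bounded length in the rescaled ball. By Lemma \ref{Lres}(i), both $\gamma$ and its image are within $o(\e)$ of the curves in $N_x$ with the same controls and initial points. So (\ref{var}) gives, uniformly in $\gamma$,
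\begin{equation}\label{lin}
h(\gamma(1))-h(\gamma(0))=\int_0^1\Ad_\gamma d(\pi h\circ\gamma)+o(\e).
\end{equation}
The integral is $O(\ell\cdot\operatorname{length}\gamma)$. By the Arzel\`a--Ascoli argument a subsequence of $h/\e$ converges locally uniformly to a continuous function $\psi$. By (\ref{lin}) it satisfies the hypothesis of Lemma \ref{Lint} with $u=\pi\psi$. Then $F_\phi/\e$ tends to the field with left-invariant components $\Ad_\xi^{-1}\psi(\xi)$, which lies in $\g$.

If this field is zero, Proposition \ref{Pest} gives $\ell=o(\e)$. Then (\ref{lin}), applied to shortest paths from the center, gives $|\phi|=o(\e)$.
\end{proof}

We call $P$ the \emph{limit} of the sequence $\phi$. Limits add under composition, because $F_{\phi_1\phi_2}(\xi)=F_{\phi_2}(\xi)+F_{\phi_1}(\xi+F_{\phi_2}(\xi))$. This excludes small one-parameter groups.

\begin{lem}\label{Lnss}
There is $\e_0>0$ with the following property for all small $(x,r)$. If $Z\in\sym(\Delta)$ and $\|e^{tZ}\|_{x,r}\le\e_0$ for all $t\ge0$, then $Z=0$ on $B(x,r/2)$.
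\end{lem}

\begin{proof}
We first claim that, for suitable $\e_0$ and $C$, the hypothesis implies
$$
\e:=\sup_{t\ge0}\|e^{tZ}\|_{x,r}\le Cr^\alpha.
$$
Otherwise there is a sequence with $(x,r)\to(o,0)$, $\e\to0$ and $r^\alpha=o(\e)$. Choose $t$ with $\|e^{tZ}\|\ge\e/2$. A subsequence of $e^{tZ}$ has a limit $P\ne0$. Then $e^{jtZ}$ has limit $jP$, so $|jP|\le1$ on $\hat B$ for every $j$, which is absurd.

By the claim and Lemma \ref{Lres}(ii), the flow moves points of $B(x,r)$ by at most $Cr^{1+\alpha/\kappa}$. Hence $\|e^{tZ}\|_{y,r/2}\le Cr^{\alpha/\kappa}\le\e_0$ for every $y\in B(x,r/2)$. Repeating the argument at $y$, we get $\|e^{tZ}\|_{y,2^{-j}r}\le\e_0$ for all $j\ge1$ and $t\ge0$. Thus the flow fixes $y$.
\end{proof}

\section{Proof of Theorem \ref{Thm1}}\label{S6}

The first claim is void if some $\g_x$ is infinite-dimensional, and otherwise it follows from the last. So let all $\g_x$ be finite-dimensional.

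\smallskip
\noindent{\bf Unique continuation.}
Suppose that the interior $\mathcal O$ of the zero set of $Z\in\sym(\Delta)$ is neither empty nor $M$. Take $o\in\p\mathcal O$ and points $x\to o$ in $\mathcal O$, and put $r=4\,d(x,U\setminus\mathcal O)$. Then $r\to0$, and $Z$ vanishes on $B(x,r/4)$ but not on all of $B(x,r/2)$.

Under (a) apply Proposition \ref{Pnz}. Under (b), Lemma \ref{Lnss} and continuity give $t$ with $\|e^{tZ}\|=\e:=r^{\alpha/2}$, and we apply Proposition \ref{Plin}. In both cases we get a nonzero polynomial field $P\in\g$ vanishing near $0$, a contradiction.

\smallskip
Now fix any $o\in M$ and put $D=\dim\g_o$. Suppose that $V\subset\sym(\Delta)$ is a subspace of dimension $D+1$.

\smallskip
\noindent{\bf The bound under (a).}
The map $P\mapsto P^\perp$ is injective on $\g$. So we can choose $D$ test fields $\chi_l$ supported in $\hat B$ such that $\Lambda(W)=(\int\langle W^\perp,\chi_l\rangle)_{l\le D}$ is injective on $\g$. For each small $r$ there is a nonzero $Z\in V$ with $\Lambda(\Phi_{o,r}^*Z)=0$. By unique continuation $Z$ is not identically zero on $B(o,r)$. Proposition \ref{Pnz} gives a nonzero $P\in\g$ with $\Lambda(P)=0$, a contradiction.

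\smallskip
\noindent{\bf The bound under (b).}
This time let $\Lambda$ consist of $D$ evaluations of coordinates of a field at points of $\hat B$, again chosen to be injective on $\g$. Use the ball $B(o,r)$ with $r$ small, put $\e=r^{\alpha/2}$, and consider
$$
\Omega=\Bigl\{Z\in V:\sup_{|t|\le1}|e^{tZ}|<\e\Bigr\}.
$$
This is an open, symmetric, star-shaped neighborhood of $0$. On $\p\Omega$ the supremum equals $\e$.

Let $Z\in\bar\Omega$ and $|t|\le1$. As long as $\ell(e^{tZ})\le\e_1$, Proposition \ref{Pest} gives $\ell(e^{tZ})\le C\e<\e_1$. By continuity in $t$, we get $\|e^{tZ}\|\le C\e$ for all $|t|\le1$. If $\Omega$ were unbounded, $\bar\Omega$ would contain a ray, contrary to Lemma \ref{Lnss} and unique continuation. So $\Omega$ is bounded.

By the Borsuk--Ulam theorem \cite[\S4]{D}, every continuous map to $\R^D$ from the boundary of a bounded symmetric open neighborhood of $0$ in $\R^{D+1}$ identifies two antipodal points. Hence there is $Z\in\p\Omega$ with
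$$
\Lambda(F_{e^Z})=\Lambda(F_{e^{-Z}}).
$$
Let $r\to0$. Along a subsequence $e^Z$ and $e^{-Z}$ have limits $P$ and $-P$. Thus $\Lambda(P)=0$, and so $P=0$.

Since $Z\in\p\Omega$, there is $t\in[-1,1]$ with $|e^{tZ}|\ge\e/2$. A further subsequence of $e^{tZ}$ has a limit $P'\ne0$. For a fixed integer $j>0$ write $jt=k+t'$, with $k\in\Z$, $|k|\le j$ and $|t'|\le1$. Then $e^{t'Z}=(e^{tZ})^j(e^{-Z})^k$ has limit $jP'$, while $|e^{t'Z}|\le\e$. So $|jP'|\le1$ on $\hat B$ for all $j$. This contradiction finishes the proof. \qed

\section{Lipschitz distributions with infinitely many symmetries}\label{S7}

Here we prove Theorem \ref{Thm2}. A similar contrast between continuous and measurable coefficients is known for Korn's inequality \cite{P}. We start with a folding of the plane, built on the dyadic branching pattern familiar from \cite{KM}.

Put $E_0=\R$, and $E_t=2^{-j}\Z+\{0,t\}$ for $2^{-j-1}\le t\le2^{-j}$. The definitions agree at the endpoints, and the Hausdorff distance between $E_t$ and $E_{t'}$ is at most $|t-t'|$. Let $\mathcal C=\Z\cup\{1/k:k\ge1\}$, and define $h:\R^2\to\R^2$ by
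$$
h(x_1,x_2)=\bigl(t,\ \dist(x_2,E_t)\bigr),\qquad t=\dist(x_1,\mathcal C).
$$
This map is bounded and Lipschitz, and it vanishes for $x_1\in\mathcal C$. On an open set of full measure it is locally affine. There $dh$ is triangular, with diagonal entries $\pm1$ and the remaining entry $0$ or $\pm1$.

On $M=\R^2(x)\times\R^2(p)\times S^2\R^2(u)$ consider
$$
\Delta=\ker\bigl(du-h(x)\cdot dp\bigr)=\bigl\langle\p_{x_i},\ \p_{p_j}+(h\cdot e_j)\p_u\bigr\rangle,
$$
where the dot is the symmetric product. Over the above open set $(h,p,u)$ are local coordinates. In them $\Delta$ is the standard model of the GNLA
$$
\g_{-1}=\R^2\oplus\R^2,\quad \g_{-2}=S^2\R^2,\quad [(a,b),(a',b')]=a\cdot b'-a'\cdot b,
$$
whose prolongation is $\mathfrak{sp}(6,\R)$ \cite{Y}. In the displayed frame, completed by $\p_u$, the structure constants depend only on $dh$. So they take finitely many values.

For each component $I$ of $\R\setminus\mathcal C$ let
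$$
Z_I=h\,\p_p+\tfrac12(h\cdot h)\,\p_u\ \text{ if }x_1\in I,\qquad Z_I=0\ \text{ otherwise}.
$$
This field is Lipschitz and commutes with $\p_{p_j}+(h\cdot e_j)\p_u$. Over $I$ we have
$$
[\p_{x_i},Z_I]=(\p_{x_i}h)\,\p_p+(h\cdot\p_{x_i}h)\,\p_u\in\Delta.
$$
So the $Z_I$ are symmetries, and infinitely many of them are linearly independent in any neighborhood of $0$.

For $\kappa\ge3$ take the product with the standard model of the free GNLA of step $\kappa$ on three generators. In both factors, and hence in the product, $\ad_\zeta$ has rank at least $2$ for every nonzero $\zeta\in\g_{-1}\otimes\mathbb C$. This condition implies that the prolongation is finite-dimensional \cite{T,DR}. \qed

\begin{rk}\label{rk3}
The smooth distribution $\ker(du-x\cdot dp)$, with $x\in\R^2$, $p\in S^k\R^2$, $u\in S^{k+1}\R^2$ and $k\ge1$, has depth $2$ and finite-dimensional $\g$ by the same criterion. Its symmetry $x^k\p_p+\frac k{k+1}x^{k+1}\p_u$ has weight $k-1$. Thus jets of arbitrarily high order are needed to determine symmetries in depth $2$, although Theorem \ref{Thm1} uses a single derivative of $\Delta$.
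\end{rk}

\appendix
\section{A Korn inequality for $C^1$ vector fields}

Let $\kappa=2$ and $\dim\g<\infty$. Write points of $N$ as $(y,z)\in\g_{-1}\oplus\g_{-2}$, and let $\Pi$ be the projector of Section \ref{S4}. We denote by $\|\cdot\|$ the $L^2$ norm, and by $\|\cdot\|_{1/2}$ the Sobolev norm with half a derivative in $z$.

\begin{theorem}\label{TKorn}
There are $\e,C>0$ with the following property. If $Y_i=\hat X_i+a_i\cdot\p_z$ and $\|a_i\|_{C^1(\R^n)}\le\e$ for $i\le m$, then
$$
\|Yg\|+\|g\|_{1/2}\le C(\|\Pi Yg\|+\|g\|)
$$
for every Lipschitz $g:N\to\g_{-2}$ with compact support in $\{|y|<1\}$.
\end{theorem}

For $a_i=0$ this is a coercive estimate of the kind proved in \cite{IV}. We pass to $a_i\ne0$ by the localization usual in the theory of subelliptic estimates.

\begin{proof}
By density we may take $g$ smooth. Let first $a_i=0$, with no restriction on the position of the support, and put $\Box=-\sum_{i\le m}\hat X_i^2$. Choose $v:N\to\g_{-1}$ such that $L(v+g)=\Pi\hat Xg$. For large $K$, Lemma \ref{Lmod} gives $\Box^Kg=Q\,\Pi\hat Xg$, with $Q$ left-invariant and homogeneous of degree $2K-1$. By \cite[\S4]{F}, a left-invariant operator $R$ of degree $q$ satisfies $\|Rh\|\le C\|(1+\Box)^{q/2}h\|$. By duality $(1+\Box)^{1/2-K}Q$ is bounded in $L^2$. The spectral theorem now gives
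\begin{equation}\label{K0}
\|\hat Xg\|=\|\Box^{1/2}g\|\le C(\|\Pi\hat Xg\|+\|g\|).
\end{equation}
The shear $z\mapsto z+\sum a_iy^i$ extends (\ref{K0}) to all constant $a_i$.

In general, take a partition $\sum\chi_\nu^2=1$ of $\R^n$ at a scale $\rho$, and freeze the $a_i$ on the support of each $\chi_\nu$. The error in the coefficients is $O(\e\rho)$. For a Schwartz function $h$ supported in $\{|y|<1\}$, apply (\ref{K0}) to each $\chi_\nu h$ and sum the squares:
\begin{equation}\label{K1}
\|Yh\|\le C\bigl(\|\Pi Yh\|+(1+\rho^{-1})\|h\|+\e\rho\|\p_zh\|\bigr).
\end{equation}
Let $T_\lambda$, $\lambda=1,2,4,\dots$, be a Littlewood--Paley decomposition in $z$. Take $h=T_\lambda g$ and $\rho=(\e\lambda)^{-1/2}$. Then the last two terms of (\ref{K1}) are at most $C(1+\sqrt{\e\lambda})\|h\|$.

If $T$ is the convolution in $z$ with $\lambda^{n-m}k(\lambda z)$, for a fixed Schwartz function $k$, then $T$ commutes with $\hat X_i$. Friedrichs' commutator estimate therefore gives, for any $f$,
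\begin{equation}\label{K2}
\|[Y_i,T]f\|\le C\e\min\bigl(\|f\|,\lambda^{-1}\|\p_zf\|\bigr).
\end{equation}

The constant fields $\hat X_{ij}=[\hat X_i,\hat X_j]$ span the $z$-space, and $[Y_i,Y_j]=\hat X_{ij}+O(\e)\p_z$ for $|y|<1$. Moreover $\hat X_{ij}h=\lambda Th$ for an operator $T$ as above. So for $\lambda\ge2$, integration by parts and (\ref{K2}) give
$$
\lambda^2\|h\|^2\le C\sum_{i,j}\bigl\langle[Y_i,Y_j]h,\hat X_{ij}h\bigr\rangle\le C\lambda\|Yh\|\bigl(\|Yh\|+\|h\|\bigr).
$$
If $\e$ is small, this lets us absorb the term $\sqrt{\e\lambda}\,\|h\|$ in (\ref{K1}). Thus for all $\lambda$
$$
\|YT_\lambda g\|^2+\lambda\|T_\lambda g\|^2\le C\bigl(\|\Pi YT_\lambda g\|^2+\|T_\lambda g\|^2\bigr).
$$
Splitting $g$ at frequency $\lambda$ in (\ref{K2}) shows that $\|[Y,T_\lambda]g\|\le C\e\lambda^{-1/2}\|g\|_{1/2}$. Sum over $\lambda$ and absorb the term $C\e^2\|g\|_{1/2}^2$.
\end{proof}

\end{document}
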